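\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HA}{\cH_{\mathrm{A}}}
\newcommand{\HB}{\cH_{\mathrm{B}}}
\newcommand{\HD}{\cH_{\mathrm{D}}}
\newcommand{\KZ}{\mathrm{KZ}}
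\newcommand{\triv}{\mathrm{triv}}
\newcommand{\eu}{\mathbf{eu}}
\newcommand{\lmod}{\textup{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\newenvironment{enua}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Parabolic induction and the GGOR problem in type D]
{Parabolic induction and the Ginzburg--Guay--Opdam--Rouquier problem in type D}
\author{Claude}
\date{Autonomous unpublished manuscript}

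\begin{abstract}
Lai, Nakano and Xiang recently proved that, in the separated case, category $\cO$ for the rational Cherednik algebra of type $\D_{2m}$ is equivalent, as a highest weight cover of the Hecke algebra, to the module category of a Schur algebra built from the Hu algebra. This paper gives a short proof. It rests on two observations: the Schur algebra is the endomorphism algebra of the module induced from the type A tensor space, and every module over the type D Hecke algebra is a summand of the module induced from its restriction to type A. Together they determine the image of the projective objects under the Knizhnik--Zamolodchikov functor. No deformation, 1-faithfulness or comparison of partial orders is required, and the theorem extends to cube roots of unity.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================
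\subsection{The Ginzburg--Guay--Opdam--Rouquier Problem}
Let $W$ be a Weyl group, let $c\in\CC$, and put $q=\exp(2\pi\sqrt{-1}c)$. The Knizhnik--Zamolodchikov (KZ) functor makes the category $\cO(W)$ of the rational Cherednik algebra a highest weight cover of the Hecke algebra $\cH_q(W)$ \cite{GGOR03}. For symmetric groups, it was conjectured in \cite[Remark 5.17]{GGOR03} that $\cO(W)$ is the module category of the $q$-Schur algebra. Rouquier \cite{Ro08} proved this for $q\neq-1$ by means of his unicity theorem for 1-faithful covers. The GGOR problem asks for such a description in other types.

In type $\D_{2m}$, suppose that the \emph{separation condition} holds:
\begin{equation}\label{eq:sep}
q^i\neq-1\quad\textup{for}\quad 1\leq i\leq 2m-1 .
\end{equation}
Hu \cite{Hu02} constructed a subalgebra $\cA(m)\subseteq\cH_q(\Sigma_{2m})$ and a Morita equivalence
\begin{equation}\label{eq:FM}
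F_M:\cH_q(W^\D_{2m})\lmod\to\bA\lmod,
\qquad
\bA:=\cA(m)\oplus\bigoplus\nolimits_{a=0}^{m-1}\cH_q(\Sigma_a\times\Sigma_{2m-a}).
\end{equation}
For $V=\CC^n$ with $n\geq 2m$, Lai, Nakano and Xiang \cite{LNX26} consider the algebra
\begin{equation}\label{eq:SD}
S^\D_q(n,2m):=\End_{\cA(m)}(V^{\otimes 2m})\oplus\bigoplus\nolimits_{a=0}^{m-1}S_q(n,a)\otimes S_q(n,2m-a)
\end{equation}
and the functor $\cF_\D:M\mapsto F_M^{-1}(eM)$, where $e$ is an idempotent with $eS^\D_q(n,2m)e\cong\bA$ (see Section~\ref{sec:SF}). The purpose of this paper is to give a short proof of the following result.

\begin{mainthm}[Theorem \ref{thm:GGOR} and Proposition \ref{prop:std}]\label{thmA}
Suppose that $c\in\CC\setminus\QQ_{<0}$, that $n\geq 2m$, and that \eqref{eq:sep} holds. There is an equivalence $\Phi$ for which the diagram
\[
\begin{tikzcd}
\cO(W^\D_{2m}) \arrow{rd}[swap]{\KZ} \arrow{rr}{\Phi} && S_q^\D(n,2m)\lmod \arrow{ld}{\cF_\D}\\
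&\cH_{q}(W^\D_{2m})\lmod
\end{tikzcd}
\]
commutes up to isomorphism. The category $S^\D_q(n,2m)\lmod$ has exactly one highest weight structure, and $\Phi$ is an equivalence of highest weight covers. The standard modules are the images of the dual Specht modules under the inverse Schur functor.
\end{mainthm}

This contains the solution of the GGOR problem in \cite[Theorem 3]{LNX26}. It is assumed there that $c\in\QQ_{>0}$ or $c\notin\QQ$, and that the order $\ell$ of $q$ is infinite, or odd and at least $5$, or even and at least $4m$. Condition \eqref{eq:sep} allows all these values of $\ell$, and also $\ell=1$ and $\ell=3$.

\subsection{Induction from Type A}
The proof in \cite{LNX26} goes through Rouquier's unicity theorem. It develops a dual Specht theory and a duality for wreath modules to show that $\cF_\D$ is 1-faithful, deforms both covers over $\CC[[t]]$, checks the 1-faithfulness of $\KZ$, and compares two partial orders through the Schur-concavity of Lusztig's $\mathbf a$-function.

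We use none of these steps. Since $\KZ$ is fully faithful on projective objects, it is enough to know their images. Let $\ind$ and $\res$ denote induction and restriction between $\cH_q(\Sigma_{2m})$ and $\cH_q(W^\D_{2m})$. The two facts that drive the proof (Proposition~\ref{prop:key}) are these:
\begin{enua}
\item $F_M\circ\ind$ is just restriction from $\cH_q(\Sigma_{2m})$ to the summands of $\bA$;
\item every $\cH_q(W^\D_{2m})$-module $Y$ is a direct summand of $\ind\res Y$.
\end{enua}
In type A, the images of the projective objects are the sums of summands of tensor space. By (b), in type D they are the sums of summands of the induced tensor space. By (a), the endomorphism algebra of that induced module is \eqref{eq:SD}.

\begin{rmk}~
\begin{enua}
\item The type A step (Lemma~\ref{lem:triv} and Corollary~\ref{cor:typeA}) is due to Losev, who reproved Rouquier's theorem by inducing the polynomial representation from Young subgroups; see \cite{Lo16} and \cite[Section 3.4]{Lo15}. This is the argument closest to ours. What we add is the passage to type D.
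\item Endomorphism algebras of $q$-permutation modules in type D were studied by Gruber and Hiss \cite{GH97} and by Du and Scott \cite{DS00}. A decomposition of a type B Schur algebra into type A pieces appears in \cite{LNX22}. Du, Parshall and Scott \cite{DPS15} relate a different Hecke endomorphism algebra to category $\cO$.
\item The quoted facts on category $\cO$ (Proposition~\ref{prop:O}) hold for all Weyl groups and do not involve Schur algebras. No result of \cite{LNX26} is used. The axiomatic theory of that paper, and its results on 1-covers of generalized Hu algebras, are not reproved here.
\end{enua}
\end{rmk}

%=============================================
\section{The Hu Algebras}
%=============================================
All algebras are over $\CC$, and the hypotheses of Theorem~\ref{thmA} are in force throughout. Modules are left modules unless stated otherwise. We write $\add X$ for the class of direct summands of finite direct sums of copies of $X$.

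The generators of $\cH_q(W)$ satisfy $(T_s-q)(T_s+1)=0$, and $\triv$ is the one-dimensional module $T_s\mapsto q$. For a standard parabolic subalgebra, induction $\ind$ is both left and right adjoint to restriction $\res$, because both algebras are symmetric and the larger is free over the smaller. Put
\[
N:=2m,\qquad \HA:=\cH_q(\Sigma_N)\ \subseteq\ \HD:=\cH_q(W^\D_N),\qquad \cB_a:=\cH_q(\Sigma_a\times\Sigma_{N-a}),\qquad \cB:=\cB_m.
\]

\subsection{Definition}
Fix $v$ with $v^2=q$ and set $I_x:=v^{-k}T_x$ for $x\in\Sigma_N$ of length $k$. Thus $I_i^{-1}=I_i-(v-v^{-1})$. For $1\leq i\leq m$, let
\[
R_i^{\pm}:=I_i^{\pm1}I_{i+1}^{\pm1}\cdots I_{i+m-1}^{\pm1},
\qquad
J_i:=(I_{m+i-1}\cdots I_{m+1})(I_{m+1}\cdots I_{m+i-1}).
\]
The $J_i$ are the Jucys--Murphy elements of the second factor of $\cB=\cH_q(\Sigma_m)^{\otimes2}$, with $J_1=1$. They commute, and their eigenvalues are among the $q^j$ with $|j|<m$ \cite[Chapter 3]{Ma99}.

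\begin{Def}
The \emph{Hu algebra} $\cA(m)$ is the subalgebra of $\HA$ generated by $\cB$ and
\begin{equation}\label{eq:hbar}
\hbar:=\sum_{\epsilon\in\{+,-\}^m}R_m^{\epsilon_m}\cdots R_1^{\epsilon_1}\prod_{i:\,\epsilon_i=-}J_i .
\end{equation}
Set $\cA_a:=\cB_a$ for $0\leq a<m$ and $\cA_m:=\cA(m)$, so that $\bA=\bigoplus_{a=0}^m\cA_a$.
\end{Def}

Up to a power of $v$, \eqref{eq:hbar} is the formula for Hu's generator found in \cite{LNX24}. By \cite{Hu02} (see \cite[Section 6]{LNX24}), the element $z:=\hbar^2$ is a central unit of $\cB$, and conjugation by $\hbar$ exchanges the two tensor factors of $\cB$.

Every unit of a finite-dimensional commutative $\CC$-algebra is a square. Choose $r\in\CC[z]$ with $r^2=z$, and set $\tau:=\hbar r^{-1}$. Since $r$ commutes with $\cB$ and with $\hbar$,
\begin{equation}\label{eq:tau}
\tau^2=1,\qquad \tau(b\otimes b')=(b'\otimes b)\tau,\qquad \cA(m)=\cB+\hbar\cB=\cB+\tau\cB .
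\end{equation}

\subsection{A Splitting Lemma}
For a subgroup of a finite group, the smaller group algebra is a bimodule summand of the larger. The Hu algebra has the same property.

\begin{lem}\label{lem:split}~
\begin{enua}
\item $\cA(m)=\cB\oplus\tau\cB$. Hence $\cA(m)$ is isomorphic to the ordinary wreath product $\cH_q(\Sigma_m)\wr\Sigma_2$.
\item For $0\leq a\leq m$, the algebra $\cA_a$ is a direct summand of $\HA$ as an $\cA_a$-bimodule.
\end{enua}
\end{lem}
\begin{proof}
The span of the $I_x$ over a double coset of $\Sigma_a\times\Sigma_{N-a}$ is a $\cB_a$-subbimodule of $\HA$. This proves (b) for $a<m$.

Let $\Sigma:=\Sigma_m\times\Sigma_m$, and let $w$ be the involution exchanging $i$ and $i+m$ for $1\leq i\leq m$. It normalizes $\Sigma$, and it is the shortest element of $w\Sigma$, of length $m^2$. Moreover, $I_w=R_m^+\cdots R_1^+$. As $\cB$-bimodules,
\[
\HA=\cB\oplus I_w\cB\oplus C,\qquad\textup{where}\quad C:=\operatorname{Span}\{I_x\mid x\notin\Sigma\cup w\Sigma\}.
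\]
Each product $R_m^{\epsilon_m}\cdots R_1^{\epsilon_1}$ differs from $I_w$ by a combination of elements $I_x$ with $x$ of length less than $m^2$, and these lie in $\cB\oplus C$. Therefore
\[
\hbar\equiv I_w\,(1+J_1)\cdots(1+J_m)\pmod{\cB\oplus C}.
\]
By \eqref{eq:sep}, each $1+J_i$ is a unit of $\cB$. It follows that $\HA=\cB\oplus\hbar\cB\oplus C$, which together with \eqref{eq:tau} gives (a).

The projection $p:\HA\to\cA(m)$ along $C$ is a map of $\cB$-bimodules. As in Maschke's theorem, put
\[
\widetilde p(x):=\frac14\sum_{g,h\in\{1,\tau\}}g\,p(gxh)\,h .
\]
By \eqref{eq:tau}, $\widetilde p$ commutes with left and right multiplication by $\cB$ and by $\tau$. It is the identity on $\cA(m)$, so (b) holds for $a=m$.
\end{proof}

\subsection{Morita Equivalence and Induction}
We recall the theorem that defines $F_M$. The construction of the modules $U_a$, and the translation into our conventions, are given in Appendix~\ref{sec:app}.

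\begin{prop}[{\cite{DJ92,Hu02}}]\label{prop:Hu}
There is a projective generator $U=\bigoplus_{a=0}^mU_a$ of $\HD\lmod$ such that:
\begin{enua}
\item $\res U_a$ is the left regular module $\HA$;
\item the $\HD$-endomorphisms of $U_a$ are the right multiplications by elements of $\cA_a\subseteq\HA$, and $\Hom_{\HD}(U_a,U_b)=0$ for $a\neq b$.
\end{enua}
The equivalence \eqref{eq:FM} is $F_M=\Hom_{\HD}(U,-)$, with inverse $U\otimes_\bA-$.
\end{prop}

For an $\HA$-module $X$, let $\cR X:=\bigoplus_{a=0}^m X|_{\cA_a}$, which is an $\bA$-module.

\begin{prop}\label{prop:key}
Let $\ind$ and $\res$ refer to $\HA\subseteq\HD$.
\begin{enua}
\item $F_M\circ\ind\cong\cR$.
\item Every $Y\in\HD\lmod$ is a direct summand of $\ind\res Y$.
\end{enua}
\end{prop}
\begin{proof}
For (a), adjunction gives isomorphisms of $\cA_a$-modules
\[
\Hom_{\HD}(U_a,\ind X)\cong\Hom_{\HA}(\HA,X)\cong X|_{\cA_a}.
\]
For (b), we may assume that $Y=U_a\otimes_{\cA_a}Z$ for an $\cA_a$-module $Z$. Then $\res Y=\HA\otimes_{\cA_a}Z$. By (a), the $a$th component of $F_M(\ind\res Y)$ is the $\cA_a$-module $\HA\otimes_{\cA_a}Z$. By Lemma~\ref{lem:split}(b), it has $Z\cong F_M(Y)$ as a direct summand.
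\end{proof}

\subsection{Schur Functors}\label{sec:SF}
The right $\HA$-module $V^{\otimes N}$ is the direct sum of the $q$-permutation modules indexed by the compositions $\nu$ of $N$ into $n$ nonnegative parts. Its linear dual is therefore the left module
\begin{equation}\label{eq:T}
\bT:=(V^{\otimes N})^*\cong\bigoplus\nolimits_\nu\ind_{\Sigma_\nu}^{\Sigma_N}\triv .
\end{equation}
Let $\bV:=\bigoplus_{a=0}^mV^{\otimes N}|_{\cA_a}$, a right $\bA$-module with dual $\cR\bT$. The definition \eqref{eq:SD} reads
\begin{equation}\label{eq:S}
\bS:=S^\D_q(n,2m)=\End_\bA(\bV)=\End_\bA(\cR\bT)^{\mathrm{op}}.
\end{equation}
Since $n\geq N$, the regular module $\HA$ is a summand of $V^{\otimes N}$. By Lemma~\ref{lem:split}(b), $\bA$ is then a summand of $\bV$. The idempotent $e\in\bS$ is a projection onto such a summand, so that $e\bS e=\bA$.

Hecke algebras and their wreath products with $\Sigma_2$ are symmetric algebras, so $\bA$ is symmetric. Hence $e\bS=\Hom_\bA(\bV,\bA)\cong\cR\bT$ as $(\bA,\bS)$-bimodules. The inverse Schur functor is thus
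\begin{equation}\label{eq:G}
\cG:=\Hom_\bA(e\bS,-)\cong\Hom_\bA(\cR\bT,-),
\qquad\textup{and}\qquad e\,\cG(X)\cong X\quad\textup{naturally in }X.
\end{equation}

%=============================================
\section{Rational Cherednik Algebras}
%=============================================
\subsection{Category \texorpdfstring{$\cO$}{O}}
Let $W$ be a Weyl group with reflection representation $\fh$. Its rational Cherednik algebra is the quotient of $T(\fh\oplus\fh^*)\rtimes W$ by the relations
\[
[x,x']=[y,y']=0,\qquad [y,x]=\langle y,x\rangle-c\sum\nolimits_s\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s
\qquad(x,x'\in\fh^*,\ y,y'\in\fh),
\]
where $s$ runs over the reflections. The category $\cO(W)$ consists of the finitely generated modules on which $\fh$ acts locally nilpotently. For $E\in\Irr W$, the standard module $\Delta(E)=\CC[\fh]\otimes E$ is induced from $E$, with $\fh$ acting on $E$ by zero.

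We normalize $\KZ:\cO(W)\to\cH_q(W)\lmod$ in the usual way: the suitably oriented monodromy generators satisfy $(\sigma_s-1)(\sigma_s+q^{-1})=0$, and $T_s=q\sigma_s$. The polynomial representation localizes to the trivial connection, so
\begin{equation}\label{eq:KZtriv}
\KZ(\Delta(\triv))\cong\triv .
\end{equation}
The following general facts will be used.

\begin{prop}\label{prop:O}~
\begin{enua}
\item \textup{\cite[Theorem 2.19, Proposition 4.7, Remark 4.9]{GGOR03}} $\cO(W)$ is a highest weight category with standard objects $\Delta(E)$, $E\in\Irr W$. It has a duality which fixes every simple object.
\item \textup{\cite[Theorems 5.15 and 5.16]{GGOR03}} $\KZ$ is represented by a projective object whose opposite endomorphism algebra is $\cH_q(W)$, and it is fully faithful on projective objects. That is, $(\cO(W),\KZ)$ is a highest weight cover.
\item \textup{\cite{BE09}, \cite[Section 2]{Sh11}} For a standard parabolic subgroup $W'\subseteq W$, there are exact biadjoint functors $\Res:\cO(W)\to\cO(W')$ and $\Ind:\cO(W')\to\cO(W)$ with
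\[
\KZ\circ\Res\cong\res\circ\,\KZ,\qquad \KZ\circ\Ind\cong\ind\circ\,\KZ .
\]
\end{enua}
\end{prop}

The next lemma is well known. It is the only place where the sign of $c$ matters.

\begin{lem}\label{lem:triv}
The object $\Delta(\triv)$ is projective in $\cO(W)$.
\end{lem}
\begin{proof}
Let $\eu:=\sum_ix_iy_i+c\sum_s(1-s)$, for dual bases $(x_i)$ and $(y_i)$. This element commutes with $W$, satisfies $[\eu,x]=x$ and $[\eu,y]=-y$, and acts locally finitely on every $M\in\cO(W)$. Its eigenvalues on $\Delta(E)$ lie in $c\,n_E+\ZZ_{\geq0}$, where $n_E\in\ZZ_{\geq0}$ is the scalar by which $\sum_s(1-s)$ acts on $E$. Since $c\notin\QQ_{<0}$, the number $-1$ is not an eigenvalue on any simple object, and hence not on $M$.

So $\fh$ kills the generalized $0$-eigenspace $M_0$. Conversely, a $W$-invariant vector killed by $\fh$ is killed by $\eu$. Therefore $\Hom(\Delta(\triv),M)=(M_0)^W$, which is exact in $M$.
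\end{proof}

\subsection{Images of Projective Objects}
\begin{Def}
Let $\cY(W)$ be the class of $\cH_q(W)$-modules isomorphic to $\KZ(P)$ for some projective object $P\in\cO(W)$.
\end{Def}

\begin{lem}\label{lem:Y}
The class $\cY(W)$ is closed under finite direct sums and direct summands, and it contains exactly $\#\Irr W$ indecomposable modules up to isomorphism. It contains $\triv$, and these classes are preserved by parabolic induction and restriction.
\end{lem}
\begin{proof}
The first sentence follows from Proposition~\ref{prop:O}(a) and (b). Lemma~\ref{lem:triv} and \eqref{eq:KZtriv} give $\triv\in\cY(W)$. The functors $\Ind$ and $\Res$ have exact right adjoints, so they preserve projective objects, and the last claim follows from Proposition~\ref{prop:O}(c).
\end{proof}

\begin{cor}[Losev]\label{cor:typeA}
$\cY(\Sigma_N)=\add\bT$.
\end{cor}
\begin{proof}
By \eqref{eq:T} and Lemma~\ref{lem:Y}, $\add\bT\subseteq\cY(\Sigma_N)$. The indecomposable modules in $\add\bT$ correspond to the simple $S_q(n,N)$-modules, which are indexed by the partitions of $N$ since $n\geq N$ \cite{DJ89}. Thus the two classes have the same number of indecomposable modules, and they coincide.
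\end{proof}

%=============================================
\section{The GGOR Problem for Type D}
%=============================================
\subsection{Matching the Covers}
As usual, two highest weight structures on a category are identified when they have the same standard objects. Two highest weight covers are \emph{equivalent} if there is an equivalence which commutes with the covering functors and matches the standard objects \cite{Ro08}.

\begin{thm}\label{thm:GGOR}
There is an equivalence $\Phi:\cO(W^\D_N)\to\bS\lmod$ with $\cF_\D\circ\Phi\cong\KZ$. The category $\bS\lmod$ has exactly one highest weight structure, and $\Phi$ is an equivalence of highest weight covers.
\end{thm}
\begin{proof}
We first show that
\begin{equation}\label{eq:YD}
\cY(W^\D_N)=\add(\ind\bT).
\end{equation}
The inclusion $\supseteq$ follows from Lemma~\ref{lem:Y} and Corollary~\ref{cor:typeA}. Conversely, let $Y\in\cY(W_N^\D)$. Then $\res Y\in\cY(\Sigma_N)=\add\bT$, and $Y$ is a summand of $\ind\res Y$ by Proposition~\ref{prop:key}(b). This proves \eqref{eq:YD}.

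Choose a projective object $P$ with $\KZ(P)\cong\ind\bT$. Since $\KZ$ is fully faithful on projective objects, \eqref{eq:YD} says that $P$ is a projective generator. By Proposition~\ref{prop:key}(a), $F_M\KZ(P)\cong\cR\bT$, and so $\End(P)^{\mathrm{op}}\cong\bS$ by \eqref{eq:S}. Hence
\[
\Phi:=\Hom(P,-):\cO(W^\D_N)\to\bS\lmod
\]
is an equivalence.

Applying $F_M\KZ$ to morphisms gives a natural map $\Phi(M)\to\cG(F_M\KZ(M))$, which is bijective when $M$ is projective. Multiplying by $e$ and using \eqref{eq:G}, we obtain a morphism $e\Phi\to F_M\KZ$ of exact functors. It is an isomorphism on projective objects, and hence on all objects. Thus $\cF_\D\circ\Phi\cong\KZ$.

Transporting the highest weight structure along $\Phi$ makes $(\bS\lmod,\cF_\D)$ a highest weight cover equivalent to $(\cO(W^\D_N),\KZ)$. Finally, by an elementary theorem of Coulembier \cite[Theorem 2.1.1]{Co20}, the module category of a finite-dimensional algebra with a simple-preserving duality has at most one highest weight structure. This applies to $\bS\lmod$ by Proposition~\ref{prop:O}(a).
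\end{proof}

By uniqueness, the structure in Theorem~\ref{thm:GGOR} is the one considered in \cite{LNX26}, so the proof of \cite[Theorem 3]{LNX26} is complete.

\subsection{The Standard Modules}
As a supplement, we identify the standard modules directly. Let $S_\lambda$ be the dual Specht module of $\cH_q(\Sigma_k)$ for $\lambda\vdash k\leq n$. Recall that $S_q(n,k)$ is quasi-hereditary for the dominance order. Since $q\neq-1$, its standard modules are
\begin{equation}\label{eq:Weyl}
\Delta(\lambda)\cong\Hom_{\cH_q(\Sigma_k)}\big((V^{\otimes k})^*,S_\lambda\big);
\end{equation}
see \cite[Section 8]{DJ91} and \cite{HN04}. The \emph{dual Specht modules} of $\bA$ are the following:
\begin{itemize}
\item for $a<m$, the $\cA_a$-modules $S_\lambda\otimes S_\mu$, where $\lambda\vdash a$ and $\mu\vdash N-a$;
\item the $\cA(m)$-modules $S_{[\lambda,\mu]}:=\cA(m)\otimes_\cB(S_\lambda\otimes S_\mu)$, for unordered pairs of distinct $\lambda,\mu\vdash m$;
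\item the $\cA(m)$-modules $S_{[\lambda,\lambda]_\pm}:=(S_\lambda\otimes S_\lambda)^\pm$, for $\lambda\vdash m$.
\end{itemize}
The superscript $\pm$ means that the generator of $\Sigma_2$ acts by $\pm$ the flip. Let $\Omega$ be the set of labels of the last two kinds. For $\alpha,\beta\in\Omega$, write $\alpha<\beta$ if the underlying unordered pairs differ, and can be matched so that each partition in $\alpha$ is dominated by its partner in $\beta$. This is the K\"unneth order of \cite{LNX26} for two factors.

\begin{prop}\label{prop:std}
The standard $\bS$-modules are the images under $\cG$ of the dual Specht modules. One may take the product of the dominance orders on each component $a<m$, and the order $<$ on $\Omega$.
\end{prop}
\begin{proof}
By uniqueness, it suffices to exhibit a highest weight structure with these standard modules. For $a<m$, take the tensor product of the type A structures and use \eqref{eq:Weyl}.

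Let $\cA:=\cA(m)$. We claim that
\begin{equation}\label{eq:addT}
\add(\bT|_\cA)=\add(\cA\otimes_\cB\bT).
\end{equation}
Indeed, averaging over $\{1,\tau\}$ shows that $\bT|_\cA$ is a summand of $\cA\otimes_\cB\bT$. By Lemma~\ref{lem:split}(b), the latter is a summand of the restriction of $\HA\otimes_\cB\bT$, and $\HA\otimes_\cB\bT$ is a sum of $q$-permutation modules.

By \eqref{eq:addT} and Lemma~\ref{lem:split}(a), the $m$th component of $\bS$ is Morita equivalent to
\[
\End_\cA(\cA\otimes_\cB\bT)^{\mathrm{op}}\cong S_q(n,m)\wr\Sigma_2 .
\]
The equivalence takes $\cG(X)$ to $\Hom_\cB(\bT,X)$, on which $\Sigma_2$ acts by $f\mapsto\tau\circ f\circ\mathrm{flip}$. Form modules $P(\alpha)$, $\Delta(\alpha)$, $L(\alpha)$ over $S_q(n,m)\wr\Sigma_2$ from the indecomposable projective, standard and simple $S_q(n,m)$-modules, by the recipe that defines $S_\alpha$. By \eqref{eq:Weyl}, $\cG(S_\alpha)$ corresponds to $\Delta(\alpha)$. By Clifford theory, the $L(\alpha)$ are the simple modules and the $P(\alpha)$ are their projective covers.

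If a module $X$ has a filtration with layers $X_i$, then $(X\otimes X)^\pm$ has a filtration whose layers are the $(X_i\otimes X_i)^\pm$ and the modules induced from $X_i\otimes X_j$ for $i<j$. Also, induction is exact, and the module induced from $X\otimes X$ is $(X\otimes X)^+\oplus(X\otimes X)^-$. Apply these remarks to the standard filtrations of the $P(\lambda)$ and the composition series of the $\Delta(\lambda)$. We find that the kernel of $P(\alpha)\to\Delta(\alpha)$ is filtered by $\Delta(\beta)$ with $\beta>\alpha$, and that the kernel of $\Delta(\alpha)\to L(\alpha)$ is filtered by $L(\beta)$ with $\beta<\alpha$. These are the axioms of a highest weight category.
\end{proof}

\begin{rmk}~
\begin{enua}
\item The last paragraph is a special case of the work of Chuang and Tan \cite{CT03} on wreath products. A lift of $\cA(m)$ to the level of $q$-Schur algebras already appears in \cite[Section 3]{Hu09}, and a comparison of $\bT$ with $\cA\otimes_\cB\bT$ by averaging is also used in \cite[Section 6]{LNX26}.
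\item By \eqref{eq:addT}, the class $\add(\bT|_\cA)$ is stable under every automorphism of $\cA$ which fixes $\cB$ pointwise. Hence Theorem~\ref{thm:GGOR} does not depend on how the generator $\hbar$ is normalized in the definition of $F_M$.
\end{enua}
\end{rmk}

\appendix
%=============================================
\section{Hu's projective generator}\label{sec:app}
%=============================================
Proposition~\ref{prop:Hu} is due to Hu, who works with right modules and defines his generator implicitly. So that conventions can be checked, we derive the form stated above from the type B theorem of Dipper and James.

\subsection{The Modules \texorpdfstring{$U_a$}{Ua}}
Let $\HB=\langle T_0,\HA\rangle$ be the Hecke algebra of type $\mathrm B_N$ with $T_0^2=1$. Let $\theta$ be the automorphism which fixes $\HA$ and negates $T_0$. Then $\HD$ is the fixed subalgebra of $\theta$, and $\HB=\HD\oplus\HD T_0$. For $0\leq a\leq N$, let $w_a\in\Sigma_N$ be the permutation $i\mapsto i+a$ modulo $N$, and set
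\[
L_1:=T_0,\quad L_{i+1}:=I_iL_iI_i,\quad u_k^\pm:=\prod_{i=1}^k(1\pm L_i),\quad g_a:=u_a^+I_{w_a}u_{N-a}^-,\quad U_a:=\HB g_a .
\]
Under \eqref{eq:sep}, the following hold by \cite[Sections 3--4]{DJ92}:
\begin{itemize}
\item $x\mapsto xg_a$ is a bijection $\HA\to U_a$, and $L_{a+1}g_a=-g_a$ for $a<N$;
\item $\bigoplus_{a=0}^NU_a$ is a projective generator of $\HB\lmod$, with no nonzero maps between distinct summands;
\item the $\HB$-endomorphisms of $U_a$ are the maps $xg_a\mapsto xbg_a$ with $b\in\cB_a$.
\end{itemize}
Twisting by $\theta$ swaps the components of the bipartition labeling a simple module (see \cite[Lemma 2.3]{Hu09}). Hence $\add{}^\theta U_a=\add U_{N-a}$.

\subsection{Proof of Proposition \ref{prop:Hu}}
The modules $U_a$ and ${}^\theta U_a$ have the same restriction to $\HD$, so $\bigoplus_{a\leq m}U_a$ is a projective generator for $\HD$. Part (a) holds by the first item above. Next,
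\[
\Hom_{\HD}(U_a,U_b)\cong\Hom_{\HB}(U_a,U_b)\oplus\Hom_{\HB}(U_a,{}^\theta U_b).
\]
For $a,b\leq m$, the last term vanishes unless $a=b=m$. In that case its dimension is $\dim\cB$, because ${}^\theta U_m\cong U_m\otimes_\cB\Hom_{\HB}(U_m,{}^\theta U_m)$ and $U_m$ is free over $\cB$. By Lemma~\ref{lem:split}(a), it remains to show that $xg_m\mapsto x\hbar g_m$ is $\HD$-linear.

Write $w=w_m$. The relations $L_jI_j=I_j^{-1}L_{j+1}$ give $L_iR_i^+=R_i^-L_{m+i}$. Moreover, $L_i$ commutes with $R_j^\pm$ for $j>i$, and $L_{m+i}$ commutes with $R_j^\pm$ for $j<i$. Therefore
\[
u_m^-I_w=(R_m^+-R_m^-L_{2m})\cdots(R_1^+-R_1^-L_{m+1})
=\sum_\epsilon R_m^{\epsilon_m}\cdots R_1^{\epsilon_1}\prod_{i:\,\epsilon_i=-}(-L_{m+i}).
\]
By the first and third items, $L_{m+1}$ acts on $\cB g_m$ as $-1$, so $-L_{m+i}$ acts there as $J_i$. Thus $u_m^-I_wg_m=\hbar g_m$. Since $\theta(g_m)I_wu_m^-=u_m^-I_wg_m$, the $\HD$-linear map $y\mapsto\theta(y)I_wu_m^-$ sends $xg_m$ to $x\hbar g_m$, as required. \qed

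\end{document}
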